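# Small cuts and a $(3/2-10^{-10})$-approximation for minimum equivalent digraphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *minimum equivalent digraph* problem (Min-ED) asks for a smallest subset of the arcs of a digraph that preserves its reachability relation. The reduction of Moyles and Thompson [MT] transfers any approximation ratio from strongly connected inputs to all inputs. On a strongly connected input, the task is to find a strongly connected spanning subgraph with the fewest arcs.

**Previous results.** Khuller, Raghavachari and Young [KRY1, KRY2] obtained a ratio of about $1.617$ by contracting long cycles. The ratio $3/2$ is due to Vetta [V] and to Berman, DasGupta and Karpinski [BDK]. The best known ratio is $3/2-\varepsilon_0$, proved in November 2026 by Hajiaghayi and Yun [HY], whose stated guarantee is $\varepsilon_0>2^{-331}\approx2\cdot10^{-100}$.

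**Theorem 1.** Min-ED has a deterministic polynomial-time $(3/2-10^{-10})$-approximation.

The main new lemma also gives a much larger improvement on well-connected inputs.

**Theorem 2.** Given a simple $d$-arc-connected digraph with $d\ge16$, one can find in polynomial time a strongly connected spanning subgraph with at most $(5/4+2/\sqrt d)\,\mathrm{OPT}+3$ arcs.

**What is borrowed.** We use two lemmas of [HY], stated in Section 2. We also follow their outline:

- contract long cycles of large LP weight;
- solve exactly the parts of the graph that are far from hubs;
- sample from a fractional path cover, with a gain governed by its second moment.

**What is new.**

1. *A small-cut dichotomy* (Lemma 7). Either a path cover together with two arborescences already beats $3/2$, or the arborescence duals exhibit linearly many disjoint cuts with few arcs each. A fractional path cover that crosses these cuts has second moment at least $0.00147n$. The corresponding threshold in [HY] shrinks with their cycle-length parameter, and they need a second sampling scale below it. Our bound is an absolute constant, so one scale suffices.
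2. *Geometric decay* (Lemmas 4 and 5). Unless we already beat $3/2$, the number of vertices far from the hubs decays geometrically with the distance. The hub radius is therefore logarithmic, rather than linear, in the inverse of the tolerated error.

The improvement over $3/2$ in Theorem 1 is still numerically small. As in [HY], the running time is a polynomial of very large degree. We do not treat the variants of [BDK] with required or labelled arcs.

## 2. Preliminaries

We write *strong* for strongly connected. Let $G=(V,E)$ be a simple strong digraph with $n$ vertices and a fixed root $r$. A *solution* is the arc set of a strong spanning subgraph. Write $\mathrm{OPT}=n+k$, where $k\ge0$. Let $E[U]$ be the set of arcs with both ends in $U$.

We use the following standard consequence of ear decompositions.

**Ear fact.** A strong subgraph of a strong digraph, possibly a single vertex, extends to a solution using at most two arcs per missing vertex.

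Following [HY], call an arc $uv$ *extendible* if both of these conditions hold:

- $u=r$, or $v$ reaches $r$ in $G-u$;
- $v=r$, or $r$ reaches $u$ in $G-v$.

All arborescences below are spanning and rooted at $r$. An arc that lies in some in-arborescence and in some out-arborescence is extendible. A *fractional matching* is a nonnegative arc vector with total weight at most one leaving each vertex and at most one entering each vertex.

We use four known results.

**(T1) Completion** [HY, "Matching completion with prescribed pieces"]. Suppose we are given $c$ vertex-disjoint strong subgraphs, called *pieces*, with $m$ arcs in total and vertex union $U$. In polynomial time one can find a solution of size at most
$$\tfrac32n+(m-|U|+2c)+(n-y(E))-\tfrac12\,y(E[U])$$
for every fractional matching $y$ supported on extendible arcs.

One-vertex pieces may be allowed, since discarding such a piece does not increase this bound.

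**(T2) Sparsity** [HY, "Sparse directed cuts"]. Every extreme point of
$$\{x\ge0:\ x(\delta^-(X))\ge1\text{ for all }\emptyset\ne X\subsetneq V\}$$
has at most $3n-4$ positive coordinates. An extreme point minimizing $x(E)$ can be found in polynomial time.

**(T3) Arborescences** (Edmonds and Fulkerson; see [S, Chapter 52]). Every vector in the polyhedron of (T2) dominates a convex combination of in-arborescences. Minimum-cost arborescences can be computed in polynomial time.

Suppose further that costs lie in $\{0,1\}$ and that the cheapest in-arborescence costs $s$. Then one can compute in polynomial time a laminar family of $s$ nonempty sets avoiding the root, such that each arc $e$ leaves at most $\mathrm{cost}(e)$ of them. The symmetric statements hold for out-arborescences.

**(T4) Path covers** (Bläser [B]). Maximum asymmetric TSP with weights zero and one has a deterministic polynomial-time $3/4$-approximation. Hence, if a digraph contains vertex-disjoint paths with $q$ arcs in total, one can find such paths with at least $\frac34q-1$ arcs.

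### Setup

Fix the constants
$$\varepsilon=10^{-10},\qquad L=625,\qquad R=428L=267500,\qquad N=10^{16}.$$
For Theorem 1, inputs with $n<N$ are solved by exhaustive search, so assume $n\ge N$.

For the analysis, fix an optimal solution $O$, and fix an in-arborescence and an out-arborescence inside it. Let $F$ be their intersection. Then
$$|F|\ge2(n-1)-(n+k)=n-k-2.$$
The arcs of $F$ are extendible. They partition $V$ into at most $k+2$ directed paths, counting one-vertex paths. Each of the two arborescences has at most $k+1$ arcs outside $F$.

The algorithm builds several candidate solutions and returns the smallest. It does not need to know $k$ or $F$.

The first candidate is (T1) with no pieces. Taking $y$ to be the indicator of $F$ shows that its size is at most $\frac32n+k+2$. If $k>2.1\varepsilon n$, then
$$(\tfrac32-\varepsilon)(n+k)-(\tfrac32n+k+2)=(\tfrac12-\varepsilon)k-\varepsilon n-2>0,$$
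and we are done. So assume from now on that
$$k\le2.1\,\varepsilon n.\tag{1}$$
Call a solution *good* if it has at most $(\frac32-\varepsilon)n$ arcs. It suffices to show that some candidate is good.

## 3. Contracting long cycles

This step is that of [HY], with our choice of parameters.

Let $x$ be an optimal extreme point in (T2), so that $x(E)\le n+k$. Give each arc $e$ in its support the price $1/x_e$. By (T2) and (T3), the support contains an in-arborescence and an out-arborescence, each of price less than $3n$. Let $T$ be their union. By Cauchy–Schwarz,
$$x(A)\ge |A|^2/(6n)\qquad\text{for all }A\subseteq T.\tag{2}$$

We maintain a contraction $H$ of $G$, initially $G$ itself. Loops are deleted and parallel arcs are kept. Call a directed cycle of $H$ *admissible* if at most one of its arcs is outside $T$. While there is an admissible cycle with more than $L$ arcs, buy its arcs and contract it.

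Such a cycle can be found in polynomial time. Enumerate the paths with $L$ arcs, at most one of them outside $T$, and try to close each one by a $T$-path avoiding its interior.

When the process stops, we use the following notation.

- $P$ is the set of bought arcs. It forms $c$ pieces with vertex union $U$.
- $\gamma$ is the number of contracted cycles.
- $a=n-|V(H)|$.

Then
$$|P|=a+\gamma,\qquad |U|=a+c,\qquad c\le\gamma\le a/L,\qquad |P\cap T|\ge a.\tag{3}$$

**Lemma 3.** If $a\ge n/25$, then (T1) applied to these pieces gives a good solution.

*Proof.* Let $x^{\rm in},x^{\rm out}\le x$ be convex combinations of in-arborescences and of out-arborescences, respectively. Let $y$ be their coordinatewise minimum. Then $y$ is a fractional matching on extendible arcs, and $y\ge x^{\rm in}+x^{\rm out}-x$. Therefore
$$y(E)\ge n-k-2,\qquad (x-y)(E)\le2k+2.$$
By (2) and (3), $y(E[U])\ge a^2/(6n)-2k-2$. Also $|P|-|U|+2c=\gamma+c\le2a/L$. So the solution has size at most
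$$\tfrac32n-a\left(\frac a{12n}-\frac2L\right)+2k+3.$$
The subtracted term is at least $\frac n{25}\left(\frac1{300}-\frac2{625}\right)>5\cdot10^{-6}n$. By (1), the solution is good. ∎

We may therefore assume
$$a<0.04n,\qquad c\le\gamma<6.4\cdot10^{-5}n.\tag{4}$$
From now on $H$ is the final contraction. We call its vertices *nodes* and reserve *vertices* for $G$. The root of $H$ is the node containing $r$. Any solution of $H$, together with $P$, is a solution of $G$.

## 4. A tree of bags

Define an undirected graph $\Gamma$ on the nodes by joining two distinct nodes if they lie on a common admissible cycle. Every admissible cycle now has at most $L$ arcs. Since $T$ is strong and spanning, every arc of $H$ lies on an admissible cycle, so its ends are adjacent in $\Gamma$.

The *level* of a node is its distance in $\Gamma$ from the root. Put two nodes of level $j$ in the same *bag* if they are joined by a $\Gamma$-path using only levels at least $j$. This is the layering partition of [BCD].

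Every node of level $j\ge1$ has a neighbour of level $j-1$. All the level-$(j-1)$ neighbours of a bag lie in one bag, its *parent*. The bags thus form a rooted tree $\mathcal T$, and every edge of $\Gamma$ lies inside a bag or joins adjacent bags. A vertex of $G$ inherits the level and the bag of its node.

**Lemma 4.** For any two nodes $u,v$ of a bag, some node is within $\Gamma$-distance $6$ of both.

*Proof.* Call a node set *$T$-strong* if it is strongly connected by the arcs of $T$ inside it.

For each edge $pq$ of $\Gamma$ we first construct a $T$-strong set $W_{pq}$ that contains $p$ and $q$, and whose nodes are all within distance $2$ of both. Take an admissible cycle through $p$ and $q$. It has a spanning path of $T$-arcs. Choose a $T$-cycle through each arc of this path, and let $W_{pq}$ be the union of their node sets.

Let $u\ne v$ lie in a bag of level $j$. Form three $T$-strong sets as unions of sets $W_{pq}$:

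- $A$, along a shortest path $u=u_0,u_1,\dots,u_j$ to the root;
- $B$, along a shortest path from $v$ to the root;
- $C$, along a path from $u$ to $v$ in levels at least $j$.

These sets intersect pairwise, and every node of $C$ has level at least $j-2$.

We claim that some $z\in A\cap B$ has level at least $j-3$. This is clear if $A\cap B\cap C\ne\emptyset$. Otherwise, take the following three $T$-paths:

1. a shortest path inside $B$ from $B\cap C$ to $B\cap A$, say from $w$ to $z$;
2. a shortest path inside $A$ from $z$ to $A\cap C$, ending at $w'$;
3. a path inside $C$ from $w'$ to $w$.

The first path meets $A$ only in $z$ and meets $C$ only in $w$. The second meets $C$ only in $w'$. So the three paths form a simple $T$-cycle. Hence $z$ is adjacent in $\Gamma$ to $w\in C$, which proves the claim.

Now $z\in W_{u_iu_{i+1}}$ for some $i$. Its level is at most $(j-i-1)+2$, so $i\le4$. Thus $z$ is within distance $i+2\le6$ of $u$. The same argument applies to $v$. ∎

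Replace each edge on shortest paths from $u$ and $v$ to $z$ by an admissible cycle. Each such cycle has a node within distance $5$ of $u$ or $v$, so all its nodes are within distance $6$. Every node induces a strong subgraph of $G$. This gives:

**(★)** The vertices of a bag are mutually reachable in $G$ using only vertices in bags within tree distance $6$ of it.

## 5. Few vertices are far from hubs

Call a bag a *hub* if it is the root bag, contains at least $N$ vertices of $G$, or has at least $N$ neighbours in $\mathcal T$. The number $h$ of hubs satisfies
$$h\le1+n/N+2n/N\le4n/N.$$
For a bag, let $D$ be its tree distance to the nearest hub. Its nodes and vertices inherit this value. Put
$$V_i=\{v\in V:D(v)\ge i\},\qquad f_i=|V_i|.$$

**Lemma 5.** For each $i\ge1$ one can compute a solution in polynomial time such that, if this solution is not good, then
$$f_{i+13}\le\tfrac34f_i+10^{-9}n.$$

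*Proof.* We use the shifting technique of Baker [Ba]. Choose a residue $\rho$ modulo $N$ such that at most $14n/N$ vertices have level congruent to one of $\rho-6,\dots,\rho+7$. Let $Z$ consist of those vertices of $V_i$ that have such a level or have $D\le i+12$. Then
$$|Z|\le f_i-f_{i+13}+14n/N.\tag{5}$$
In each strong component of $G[Z]$, with $q$ vertices say, buy a strong spanning subgraph with at most $2(q-1)$ arcs. Call the set of all these arcs $A_Z$.

Take the subforest of $\mathcal T$ on the bags with $D\ge i+6$. Delete its edges between levels congruent to $\rho$ and $\rho+1$, and call the resulting components *regions*. A region has no hub and spans at most $N$ levels. It therefore contains at most $N^{N+1}$ vertices, which is a constant.

A *border bag* of a region is a bag of the region with a tree neighbour outside it. Every region has one, since no region contains the root bag. A border bag has $D=i+6$, or has level congruent to $\rho$ or $\rho+1$. By (★), its vertices lie in a single strong component of $G[Z]$.

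For each region, with vertex set $X$, use exhaustive search to find a smallest $A_X\subseteq E[X]$ such that the vertices of $X$ are mutually reachable in $A_X\cup A_Z$.

The set $O\cap E[X]$ is a feasible choice. Indeed, $\mathcal T$ is a tree, so any excursion of an $O$-path outside $X$ leaves from and returns to the same border bag. It can therefore be replaced by a path in $A_Z$. Every vertex has outdegree at least one in $O$, so
$$\sum_X|A_X|\le|O\cap E[V_{i+6}]|\le f_{i+6}+k.$$

Consider the graph on $V_i=Z\cup V_{i+6}$ with arc set $A_Z\cup\bigcup_XA_X$. Each of its arcs lies inside one of its strong components. Each of these components contains a strong component of $G[Z]$. Take them as the pieces in (T1). Their number of arcs plus twice their number is at most $2|Z|+f_{i+6}+k$.

Let $y$ be the indicator of $F$. Every arc with tail in $V_{i+6}$ lies in $E[V_i]$, so $y(E[V_i])\ge f_{i+6}-k-2$. Thus (T1) returns a solution of size at most
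$$\tfrac32n+2|Z|+\tfrac12f_{i+6}-f_i+\tfrac52k+3.$$
By (5) and $f_{i+6}\le f_i$, this is at most
$$\tfrac32n+\tfrac32f_i-2f_{i+13}+28n/N+\tfrac52k+3.$$
If this quantity exceeds $(\frac32-\varepsilon)n$, the claimed inequality follows from (1). ∎

Compute these candidates for $i=1+13m$, where $0\le m\le63$. We may assume that none is good. By induction,
$$f_{1+13m}\le\big((3/4)^m+4\cdot10^{-9}\big)n\qquad(0\le m\le64).$$
Since $(3/4)^{32}<1.005\cdot10^{-4}$, we get
$$f:=f_{417}\le1.01\cdot10^{-4}n,\qquad f_{833}\le2\cdot10^{-8}n.\tag{6}$$
Call a vertex or node *near* if it has $D\le416$. Exactly $f$ vertices are not near.

**Lemma 6.** One can find a node set $S$ with $H[S]$ strong and $|S|\le10^{-7}n$, such that every near node has directed paths in $H$ to $S$ and from $S$, each with at most $R$ arcs.

*Proof.* Let $\mathcal T'$ be the smallest subtree of $\mathcal T$ containing all hubs. Choose a representative node in each of its bags.

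For each non-root bag $\beta$ of $\mathcal T'$, join its representative to that of its parent by a $\Gamma$-walk with at most $13$ edges. To do so, take one step into the parent bag and apply Lemma 4. Replace each edge of the walk by an admissible cycle. These cycles have at most $13L$ nodes, all in bags within tree distance $7$ of $\beta$.

Let $S$ consist of the root and the nodes of all these cycles. Then $H[S]$ is strong and contains all the representatives.

The bags $\beta$ with $D\ge840$ contribute only nodes with $D\ge833$, hence at most $f_{833}$ nodes in total.

To count the other bags, note that all leaves of $\mathcal T'$ are hubs. Splitting $\mathcal T'$ at its hubs and branch points gives fewer than $2h$ paths. A bag on such a path with $D\le839$ is within distance $839$ of one of its ends. So there are at most $3360h$ such bags. They contribute at most $3360h\cdot13L<2\cdot10^{-8}n$ nodes. Together with (6), this proves the size bound.

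Finally, take a near node and the representative of a nearest hub. Step upwards from both to their lowest common ancestor bag. This takes at most $416$ edges of $\Gamma$ in total, and Lemma 4 joins the two endpoints with at most $12$ more. Each edge of $\Gamma$ can be traversed in $H$, in either direction, using at most $L$ arcs. The total is at most $428L=R$. ∎

## 6. A cheap solution or many small cuts

**Lemma 7.** Let $H$ be any rooted strong digraph on $m$ nodes, with parallel arcs allowed. Let $F_0$ be the arc set of a partition of its nodes into $p$ directed paths. In polynomial time one can find:

- pairwise disjoint node sets, called *layers*;
- pairwise disjoint cuts, each of weight $1$ or $2$, of total weight $t$;
- a solution of $H$ with at most $m+p+2t$ arcs.

They have the following properties.

1. The cuts are all of the form $\delta^+(X)$, or all of the form $\delta^-(X)$, where $X$ is nonempty and avoids the root.
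2. A cut of weight $2$ is assigned one layer. Its arcs lie inside that layer and have a common tail or a common head.
3. A cut of weight $1$ is assigned two layers. All its arcs go from the first to the second.
4. Each layer is assigned to at most two cuts, of total weight at most $3$.

*Proof.* Give cost $0$ to the arcs of $F_0$ and cost $1$ to all others. Let $s$ and $s'$ be the minimum costs of an in-arborescence and an out-arborescence. By symmetry, assume $s\ge s'$. The union of the two arborescences is a solution with at most $m-p+2s$ arcs. It suffices to construct cuts of total weight $t\ge s-p$.

Take the laminar family of $s$ sets given by (T3). No arc of $F_0$ leaves a member, and no arc leaves two members. The members are distinct, since $H$ is strong.

Every member contains the last node of one of the $p$ paths. So at most $p$ members are inclusion-minimal. Call the other members *inner*; there are at least $s-p$ of them.

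The inner members form a forest under inclusion. For an inner member $X$, define its layer $\Lambda(X)$ to be $X$ minus the union of its children in this forest. The layers are pairwise disjoint. We select cuts in two cases.

*Case 1: $X$ has no child in the forest.* Then $\Lambda(X)=X$. Choose a minimal member $Y\subsetneq X$ and a node $z\in Y$. Every arc leaving $z$ ends in $X$, as otherwise it would leave both $Y$ and $X$. Select $\delta^+(\{z\})$ with weight $2$, and assign it $\Lambda(X)$.

*Case 2: $X$ has exactly one child $X'$.* An arc leaving $X'$ leaves neither $X$ nor any child of $X'$. So it goes from $\Lambda(X')$ to $X\setminus X'=\Lambda(X)$. Select $\delta^+(X')$ with weight $1$, and assign it these two layers.

The cut selected for $X$ has all its heads in $\Lambda(X)$, so the cuts are pairwise disjoint. The layer $\Lambda(X)$ can be assigned only to the cut selected for $X$ and to a weight-$1$ cut selected for its parent. This gives property 4.

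In a forest, the number of members with at least two children is at most the number with none. Hence the total weight is at least the number of inner members, which is at least $s-p$. ∎

**Proof of Theorem 2.** This proof does not use the assumptions $n\ge N$ or (1). By (T4), we can find a path partition of $G$ with $|F_0|\ge\frac34(n-k-2)-1$. Apply Lemma 7 to $G$.

The graph is simple and every cut has at least $d$ arcs. So the layer of a weight-$2$ cut has at least $d\ge4\sqrt d$ vertices. The sizes of the two layers of a weight-$1$ cut have product at least $d$, hence sum at least $2\sqrt d$. Property 4 gives $2\sqrt d\,t\le2n$. The solution therefore has size at most
$$2n-|F_0|+2t\le\tfrac54n+\tfrac34k+\tfrac52+\frac{2n}{\sqrt d}\le\left(\frac54+\frac2{\sqrt d}\right)\mathrm{OPT}+3.\qquad∎$$

We return to Theorem 1 and the contraction $H$ of Section 3. At most $2|U|$ arcs of $F$ touch $U$. By (T4), we can find vertex-disjoint paths in $G-U$ whose arc set $F_0$ satisfies
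$$|F_0|\ge\tfrac34(n-k-2-2|U|)-1.$$
Add one-node paths to obtain a partition of the nodes of $H$, and apply Lemma 7. Together with $P$, this gives a candidate of size at most
$$|P|+2(n-a)-|F_0|+2t\le\tfrac54n+\tfrac12a+\gamma+\tfrac32c+\tfrac34k+\tfrac52+2t.$$
By (1) and (4), this is at most $1.2702n+2t$. If this candidate is not good, then
$$t>0.1148n.\tag{7}$$
We assume (7) from now on.

Index the cuts by $j$, and let $\omega_j\in\{1,2\}$ be their weights. Put $E_0=E[V\setminus U]$, and let $K_j$ be the intersection of cut $j$ with $E_0$. Since $G$ is simple, the layers assigned to cut $j$ satisfy
$$|K_j|\le|\Lambda|\quad\text{if }\omega_j=2,\qquad |K_j|\le|\Lambda|\,|\Lambda'|\quad\text{if }\omega_j=1.\tag{8}$$

By property 1, one of the two arborescences fixed inside $O$ meets every cut. It has at most $k+1$ arcs outside $F$. By property 4, the cuts having an assigned layer that contains a contracted piece have total weight at most $3c$. All other cuts lie in $E_0$. Hence
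$$\sum_{j:\,K_j\cap F\ne\emptyset}\omega_j\ge t-3c-2(k+1).\tag{9}$$

## 7. Rounding a path cover that crosses the small cuts

A *block* is a directed path in $G$ with at most $N$ vertices whose first and last vertices are near. One-vertex blocks are allowed. There are polynomially many blocks.

Consider the following linear system in variables $\lambda_B\ge0$ and $z_j\in[0,1]$, where $y_e=\sum_{B\ni e}\lambda_B$:
$$\begin{aligned}
&\sum_{B\ni v}\lambda_B\le1\quad\text{for all }v,\text{ with equality if }v\text{ is near},\\
&\sum_B\lambda_B\le2.5\,\varepsilon n,\\
&z_j\le y(K_j)\quad\text{for all }j,\\
&\sum_j\omega_jz_j\ge0.114n.
\end{aligned}\tag{10}$$
If the system is infeasible, the algorithm skips this candidate.

**Lemma 8.** Under our assumptions, (10) is feasible. Every feasible point satisfies
$$y(E_0)\ge n-f-2|U|-2.5\varepsilon n,\qquad\sum_{e\in E_0}y_e^2\ge0.00147n.$$

*Proof.* Delete at most $n/N$ arcs of $F$ so that each remaining path has at most $N$ vertices. Trim each path to the part between its first and last near vertices, and discard paths with no near vertex. This loses at most $f$ further arcs.

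The resulting blocks are disjoint and cover all near vertices. There are at most $k+2+n/N\le2.5\varepsilon n$ of them. Give them weight one, and set $z_j=1$ if they use an arc of $K_j$, and $z_j=0$ otherwise. By (9), together with (1), (4), (6) and (7),
$$\sum_j\omega_jz_j\ge t-3c-2(k+1)-2(f+n/N)\ge0.114n.$$
So the system is feasible.

Now take any feasible point. Each block has one more vertex than it has arcs, so $y(E)\ge n-f-2.5\varepsilon n$. The arcs touching $U$ carry weight at most $2|U|$. This proves the first inequality.

The sets $K_j$ are disjoint, so Cauchy–Schwarz gives
$$\sum_{e\in E_0}y_e^2\ge\sum_{j:\,z_j>0}\frac{z_j^2}{|K_j|}.$$
For $0\le z\le1$ and $b,b'>0$, the arithmetic–geometric mean inequality gives
$$\frac{z^2}{b}+\frac b{729}\ge\frac{2z}{27},\qquad
\frac{z^2}{bb'}+\frac b{729}+\frac{b'}{729}\ge\frac{z^{2/3}}{27}\ge\frac z{27}.$$
Apply these with the layer sizes in (8). The layers are disjoint and each is used at most twice. Therefore
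$$\sum_{e\in E_0}y_e^2\ge\frac1{27}\sum_j\omega_jz_j-\frac{2n}{729}\ge\left(\frac{0.114}{27}-\frac2{729}\right)n>0.00147n.\qquad∎$$

We round by correlated sampling, in the style of Kleinberg and Tardos [KT].

**Lemma 9.** From a feasible point of (10), one can deterministically find in polynomial time a solution of $H$ of size at most
$$2(n-a)+2|S|+2R\sum_B\lambda_B-\sum_{e\in E_0}\frac{y_e}{2-y_e}.$$

*Proof.* Order the blocks of positive weight by repeatedly drawing one of the remaining blocks with probability proportional to $\lambda_B$. In any subfamily of these blocks, each block comes first with probability proportional to its weight.

The *owner* of a node is the first block that meets it, if there is one. Buy a strong spanning subgraph of $H[S]$ with at most $2|S|$ arcs. Then, for each node $\nu$ with owner $B$, do the following.

- Take the last vertex of $B$ in $\nu$ and select the arc of $B$ leaving it. If $B$ ends there, buy instead a path in $H$ from $\nu$ to $S$ with at most $R$ arcs.
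- Take the first vertex of $B$ in $\nu$ and select the arc of $B$ entering it. If $B$ starts there, buy instead a path in $H$ from $S$ to $\nu$ with at most $R$ arcs.

We call the bought paths *connectors*. They exist by Lemma 6, since the ends of blocks are near.

*Connectivity.* Suppose $\nu$ has owner $B$ and selects an outgoing arc, leading to a node $\nu'$. Either $\nu'$ has an earlier owner, or its owner is $B$ and its last vertex on $B$ comes later than that of $\nu$. So following selected outgoing arcs must end at a connector. Hence every owned node reaches $S$. By symmetry, every owned node is reached from $S$. Add the remaining nodes by the ear fact.

*Size.* Each owned node selects at most two arcs, and each node added by ears costs at most two. Thus the size is at most
$$2(n-a)+2|S|+R\cdot\#\{\text{connectors}\}-\#\{\text{arcs selected by both ends}\}.$$

A connector is bought at a given end of $B$ only if $B$ is the first block containing that end vertex. The blocks containing a near vertex have total weight one, so this event has probability $\lambda_B$.

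An arc $e=uv\in E_0$ is selected by both ends if the first block meeting $\{u,v\}$ uses $e$. The blocks meeting $\{u,v\}$ have total weight at most $2-y_e$. So this event has probability at least $y_e/(2-y_e)$.

Replace the two counts by the sums of the indicators of these events. This gives an upper bound on the size whose expectation is at most the claimed value.

*Derandomization.* Given any prefix of the order, each of these events is either already decided or has its original probability, which is an explicit ratio of weights. So the conditional expectation of the upper bound can be computed in polynomial time. Choose each next block so that it does not increase. ∎

## 8. Proof of Theorem 1

The case in which (1) fails was settled in Section 2. Suppose that (1) holds and that no candidate from Sections 3, 5 and 6 is good. Then (4), (6) and (7) hold, so (10) is feasible.

Add $P$ to the solution of Lemma 9. For $0\le y\le1$ we have
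$$\frac y{2-y}\ge\frac y2+\frac{y^2}4.$$
By (3) and Lemma 8, the resulting solution of $G$ has size at most
$$\begin{aligned}
&(a+\gamma)+2(n-a)+2|S|+5R\varepsilon n-\tfrac12\big(n-f-2(a+c)-2.5\varepsilon n\big)-\tfrac14(0.00147n)\\
&\qquad=\tfrac32n+(\gamma+c)+\tfrac12f+(5R+1.25)\varepsilon n+2|S|-3.675\cdot10^{-4}n.
\end{aligned}$$

The positive error terms are bounded as follows.

| Term | Upper bound | Source |
|---|---|---|
| $\gamma+c$ | $1.280\cdot10^{-4}n$ | (4) |
| $f/2$ | $0.505\cdot10^{-4}n$ | (6) |
| $(5R+1.25)\varepsilon n$ | $1.338\cdot10^{-4}n$ | $R=267500$ |
| $2\lvert S\rvert$ | $0.002\cdot10^{-4}n$ | Lemma 6 |

Their sum is at most $3.125\cdot10^{-4}n$. So the solution has at most $(\frac32-5.5\cdot10^{-5})n$ arcs, and it is good.

In every case, the smallest candidate has at most $(\frac32-10^{-10})\,\mathrm{OPT}$ arcs. All steps are deterministic, and they run in polynomial time because $L$ and $N$ are absolute constants. The reduction of [MT] extends the guarantee from strong digraphs to all digraphs. ∎

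## References

- [Ba] B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41, 1994.
- [B] M. Bläser. A 3/4-approximation algorithm for maximum ATSP with weights zero and one. *APPROX*, 2004.
- [BCD] A. Brandstädt, V. Chepoi, F. Dragan. Distance approximating trees for chordal and dually chordal graphs. *J. Algorithms* 30, 1999.
- [BDK] P. Berman, B. DasGupta, M. Karpinski. Approximating transitivity in directed networks. arXiv:0809.0188. Conference version: Approximating transitive reductions for directed networks, *WADS*, 2009.
- [HY] M. Hajiaghayi, C. Yun. Breaking the 3/2 barrier for minimum strongly connected spanning subgraphs. arXiv:2611.35563, 2026.
- [KRY1] S. Khuller, B. Raghavachari, N. Young. Approximating the minimum equivalent digraph. *SIAM J. Comput.* 24, 1995.
- [KRY2] S. Khuller, B. Raghavachari, N. Young. On strongly connected digraphs with bounded cycle length. *Discrete Appl. Math.* 69, 1996.
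- [KT] J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. *J. ACM* 49, 2002.
- [MT] D. M. Moyles, G. L. Thompson. An algorithm for finding a minimum equivalent graph of a digraph. *J. ACM* 16, 1969.
- [S] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
- [V] A. Vetta. Approximating the minimum strongly connected subgraph via a matching lower bound. *SODA*, 2001.
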